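\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{CSthm}{Chifan and Sinclair's Strong Solidity Theorem}
\newtheorem*{WCthm}{Ozawa's Weak Compactness Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\B}{\mathfrak B}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\QH}{\mathcal{QH}_{\rm reg}}
\newcommand{\oo}{\mathbin{\overline{\otimes}}}
\newcommand{\om}{\otimes_{\min}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
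\newcommand{\nor}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Strong solidity without weak compactness]{Strong solidity for negatively curved groups without weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10; 20F67}
\keywords{strong solidity, weak amenability, quasi-cocycles}

\begin{abstract}
Chifan and Sinclair proved in \cite{CS} that $L\G$ is strongly solid whenever $\G$ is weakly amenable and has a proper quasi-cocycle into a weakly-$\ell^2$ representation. We give a short proof of this theorem from textbook facts. Earlier proofs rest on the weak compactness theorem of Ozawa and Popa \cite{OP} and Ozawa \cite{OzCBAP}. We replace it by a single inequality, which bounds from below the overlap of a certain vector with its conjugates under the normalizer.
\end{abstract}

\maketitle

\section*{Introduction}

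A finite von Neumann algebra $M$ is \emph{solid} if $A'\cap M$ is amenable for all diffuse $A\subset M$. It is \emph{strongly solid} if the normalizer $\NN_M(A)=\{u\in\UU(M):uAu^*=A\}$ generates an amenable algebra for all diffuse, amenable $A\subset M$. The first property was discovered by Ozawa \cite{OzSolid} for the factors of hyperbolic groups, and the second by Ozawa and Popa \cite{OP} for those of free groups. The main result of \cite{CS} carries strong solidity over to all hyperbolic groups, including those with property (T).

\begin{CSthm}[Theorem B in \cite{CS}]
The factor $L\G$ is strongly solid for every countable, i.c.c., weakly amenable group $\G$ having a proper quasi-$1$-cocycle into a weakly-$\ell^2$ representation.
\end{CSthm}

\noindent Here \emph{weakly-$\ell^2$} means weakly contained in the regular representation. The original proof, extended to weakly amenable bi-exact groups in \cite{CSU}, uses Gaussian deformations of a uniform Roe algebra. Popa and Vaes \cite{PV} found a more direct argument without deformations, which Isono \cite{Iso} adapted to factors satisfying condition ${\rm (AO)}^+$. The shortest derivation we know is that of Boutonnet and Carderi (Section 3 in \cite{BC}); see also the general framework of Ding and Peterson \cite{DP}.

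These simplifications concern the way negative curvature is used. To our knowledge, every proof so far takes the following result, or a relative version of it, as input.

\begin{WCthm}[Theorem B in \cite{OzCBAP}]
If $\G$ is weakly amenable and $A\subset L\G$ is amenable, then the trace of $A$ extends to an $A$-central state on $\B(L^2(A))$ which is invariant under the conjugation action of $\NN_{L\G}(A)$.
\end{WCthm}

\noindent For Cowling--Haagerup constant $1$ this is due to Ozawa and Popa \cite{OP}. The general case, which is needed for hyperbolic groups, is more delicate. One introduces a norm on maps adapted to $A$, chooses an approximate identity which is optimal for that norm, derives almost invariance from optimality, and then corrects the resulting functionals to make them positive and tracial.

\subsection*{Statement of results}
We prove the theorem of Chifan and Sinclair without passing through weak compactness. The i.c.c.\ assumption plays no role.

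\begin{main}\label{strong}
Let $\G$ be a countable, weakly amenable group. Suppose that $\G$ has a proper quasi-$1$-cocycle into a weakly-$\ell^2$ representation, or just that $\G\in\QH$ (Definition \ref{def:QH}). Then $L\G$ is strongly solid.
\end{main}

\noindent Beyond basic operator algebra, the proof quotes only the three textbook results stated as Propositions \ref{trace}--\ref{bidual}. A few more lines recover Ozawa's solidity theorem, in the form of Theorem A in \cite{CS}.

\begin{main}\label{solid}
If $\G\in\QH$ is exact, then $L\G$ is solid.
\end{main}

\noindent The results of \cite{CS} on crossed products and on direct products are not treated here.

\subsection*{On the method of proof}
Weak compactness provides vectors $\xi\in L^2(A\oo\bar A)$ which are almost fixed under conjugation by $\tilde u=u\otimes\bar u$ for $u\in\NN_M(A)$. We ask only that the overlap $\ip{\tilde u\xi\tilde u^*}{\xi}$ be bounded below by a constant independent of $u$. This suffices, by the classical device of taking the vector of least norm in the closed convex hull of an orbit.

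The new point is that \emph{any} completely bounded approximate identity gives such a bound. A multiplier $m$ defines a functional $\mu(x\otimes\bar y)=\tau(m(x)y^*)$, and $\mu(\tilde u)$ is close to $1$ when $m$ is close to the identity. On $A\oo\bar A$, all the translates $\mu(\tilde u\,\cdot\,)$ and $\mu(\,\cdot\,\tilde u)$ are dominated by one positive vector $\xi$. For a projection $r\in A\oo\bar A$, write $\tilde u=\tilde ur+\tilde u(1-r)$, and move $1-r$ across $\tilde u$ in the second term. This gives
\[
\abs{\mu(\tilde u)}\le\nor{r\xi}_2+\nor{(1-r)\tilde u^*\xi\tilde u}_2 .
\]
So no projection can separate $\xi$ from its conjugate, and a suitable choice of $r$ yields $\abs{\mu(\tilde u)}^2\le2\ip{\tilde u\xi\tilde u^*}{\xi}$. Nothing has to be optimized, and the value of the Cowling--Haagerup constant is immaterial. Theorem \ref{strong} is also obtained without deformations, intertwining-by-bimodules, boundary amenability, or local reflexivity.

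Several ingredients are borrowed. The functional $\mu$ comes from Theorem 3.5 in \cite{OP}, and the idea of studying its translates through a factorization of $m$ comes from \cite{OzCBAP}. Lemma \ref{PS} is a form of the Powers--St{\o}rmer inequality \cite{PS}. Lemma \ref{AO} is known, cf.\ Lemma 15.1.4 in \cite{BO} and Proposition 2.7 in \cite{PV}. The first half of the proof of Proposition \ref{criterion} follows Popa and Vaes \cite{PV} and Isono \cite{Iso}, and goes back to \cite{OzSolid}. All of these steps are proved below.

\section{Quasi-cocycles and a criterion for amenability}

Throughout, $\G$ is a countably infinite group and $M=L\G$ acts on $\HH=\ell^2(\G)=L^2(M,\tau)$. We write $x=\sum_g x_g\lambda_g$ for the Fourier expansion of $x\in M$ and set $\bar x=\sum_g\overline{x_g}\lambda_g$. The map $x\mapsto\bar x$ is a conjugate-linear $*$-automorphism of $M$. Right multiplication by $x$ on $\HH$ is denoted by $x^o$, so that $\rho_g=(\lambda_g^*)^o$ is the right-regular representation. For $u\in\UU(M)$ put
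\[
\sigma_u=u\,(u^*)^o\in\B(\HH),\qquad \tilde u=u\otimes\bar u\in M\oo M .
\]
On $\HH\otimes\HH=L^2(M\oo M)$ we then have $(\sigma_u\otimes\sigma_{\bar u})\xi=\tilde u\xi\tilde u^*$. The trace of $M\oo M$ is again denoted by $\tau$, the algebraic tensor product by $\odot$, and the limit along a fixed free ultrafilter on $\mathbb N$ by $\Lim$.

The group $\G$ is \emph{weakly amenable} \cite{CH} if there are a constant $C$ and finitely supported functions $\vp_n:\G\to\mathbb C$, tending to $1$ pointwise, such that the maps
\[
m_n:M\to C^*_\lambda(\G),\qquad m_n(x)=\sum_g\vp_n(g)x_g\lambda_g,
\]
satisfy $\nor{m_n}_{\rm cb}\le C$. Then $\abs{\vp_n}\le C$, so $\nor{m_n(x)-x}_2\to0$ for all $x\in M$. Averaging $m_n$ with $x\mapsto m_n(x^*)^*$, we may and do assume that $\vp_n(g^{-1})=\overline{\vp_n(g)}$.

\subsection{The class $\QH$}
Let $\pi$ be a unitary representation of $\G$ on $\HH_\pi$; orthogonal representations are to be complexified. A map $q:\G\to\HH_\pi$ is \emph{proper} if $\{s:\nor{q(s)}\le R\}$ is finite for every $R$. It is a \emph{quasi-$1$-cocycle} if $D=\sup_{g,h}\nor{q(gh)-q(g)-\pi_gq(h)}$ is finite. We use the class $\QH$ of \cite{CS} as it is formulated in \cite{PV}.

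\begin{definition}\label{def:QH}
We write $\G\in\QH$ if there are a weakly-$\ell^2$ representation $\pi$ and a proper map $q:\G\to\HH_\pi$ such that
\begin{equation}\label{bieq}
\sup_{s\in\G}\nor{q(gsh)-\pi_gq(s)}<\infty\quad\text{for all }g,h\in\G.
\end{equation}
\end{definition}

A quasi-$1$-cocycle satisfies (\ref{bieq}) with the bound $\nor{q(g)}+\nor{q(h)}+2D$. The symmetric arrays of \cite{CS} also satisfy it. Indeed, these are the maps for which (\ref{bieq}) holds with $h=e$ and $q(s)=\pi_sq(s^{-1})$, so that $\nor{q(sh)-q(s)}=\nor{q(h^{-1}s^{-1})-\pi_{h^{-1}}q(s^{-1})}$ is bounded in $s$. The map $q$ is used only in the next lemma.

\begin{lem}\label{AO}
If $\G\in\QH$, there is a unital, completely positive map $\theta:C^*_\lambda(\G)\om C^*_\rho(\G)\to\B(\HH)$ such that $\theta(a\otimes b)-ab$ is compact for all $a,b$.
\end{lem}

\begin{proof}
Choose unit vectors $\zeta_s\in\HH_\pi$ with $q(s)=\nor{q(s)}\zeta_s$. By (\ref{bieq}) and properness, $\nor{\pi_g\zeta_s-\zeta_{gsh^{-1}}}\to0$ as $s\to\infty$. Define an isometry $V$ and a unitary $W$ by $V\delta_s=\zeta_s\otimes\delta_s$ and $W(\delta_s\otimes\delta_t)=\delta_s\otimes\delta_{st}$. We have $W(\lambda_g\otimes\rho_h)W^*=\lambda_g\otimes\lambda_g\rho_h$, and $\pi$ extends to $C^*_\lambda(\G)$, so we may put $\theta(Z)=V^*(\pi\otimes\id)(WZW^*)V$. Then
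\[
\theta(\lambda_g\otimes\rho_h)\delta_s=\ip{\pi_g\zeta_s}{\zeta_{gsh^{-1}}}\,\lambda_g\rho_h\delta_s .
\]
The scalar tends to $1$ as $s\to\infty$, so $\theta(\lambda_g\otimes\rho_h)-\lambda_g\rho_h$ is compact. The lemma follows by linearity and continuity.
\end{proof}

\subsection{Admissible functionals}
The following is our substitute for weak compactness.

\begin{definition}\label{def:adm}
Let $\GG\subset\UU(M)$ be a group and $p\in M$ a projection commuting with $\GG$. A positive functional $\Omega$ on $\B(\HH\otimes\HH)$ is \emph{admissible} for $(\GG,p)$ if, for some constants $\kappa,c>0$,
\begin{enumerate}
\item $\Omega(x\otimes1)=\Omega(x^o\otimes1)\le\kappa\,\tau(px)$ for all $x\in M_+$;
\item $\Omega(K\otimes1)=0$ for all compact $K\in\B(\HH)$; and
\item $\Omega(\sigma_u\otimes\sigma_{\bar u})\ge c$ for all $u\in\GG$.
\end{enumerate}
\end{definition}

\begin{prop}\label{criterion}
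Let $\G\in\QH$ be weakly amenable, let $\GG\subset\UU(M)$ be a group, and let $P=\GG''$. If $(\GG,p)$ has an admissible functional for every non-zero central projection $p\in P$, then $P$ is amenable.
\end{prop}

\begin{proof}
Fix such a $p$ and an admissible $\Omega$. Since direct sums of amenable algebras are amenable, it suffices to find a non-zero central projection $z\le p$ in $P$ with $Pz$ amenable.

Define a functional $\Psi$ on $M\odot M^o\odot\B(\HH)$ by
\[
\Psi(x\otimes y^o\otimes T)=\Omega(xy^o\otimes T).
\]
It is the composition of $\Omega$ with a $*$-homomorphism, so $\Psi(Z^*Z)\ge0$. We first show that it is bounded for the minimal norm. By (2) and the Cauchy--Schwarz inequality, $\Omega(K\otimes T)=0$ whenever $K$ is compact. Hence, by Lemma \ref{AO}, $\Psi$ agrees with $\Omega\circ(\theta\otimes\id)$ on $C^*_\lambda(\G)\odot C^*_\rho(\G)\odot\B(\HH)$, and has norm at most $\nor\Omega$ there. For an arbitrary finite sum $Z=\sum_ix_i\otimes y_i^o\otimes T_i$, the element
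\begin{equation}\label{Zn}
Z_n=\sum_im_n(x_i)\otimes m_n(y_i)^o\otimes T_i
\end{equation}
lies in that subalgebra, and $\nor{Z_n}\le C^2\nor Z$. By (1) and the Cauchy--Schwarz inequality,
\[
\abs{\Omega(xy^o\otimes T)}\le\kappa\nor x_2\nor y_2\nor T\quad\text{for all }x,y\in M,\ T\in\B(\HH).
\]
Thus $\Psi(Z_n)\to\Psi(Z)$, and $\abs{\Psi(Z)}\le C^2\nor\Omega\nor Z$. It follows that $\Psi$ extends to a positive functional on the minimal tensor product and then, by the Hahn--Banach theorem, on $\B(\HH\otimes\HH\otimes\HH)$.

We now work in the GNS representation of this extension, with cyclic vector $\zeta$. The operators $U_u=u\otimes(u^*)^o\otimes\sigma_{\bar u}$ form a unitary representation of $\GG$, and $\ip{U_u\zeta}{\zeta}\ge c$ by (3). Let $\zeta_0$ be the vector of least norm in the closed convex hull of $\{U_u\zeta:u\in\GG\}$. It is fixed by every $U_u$, by uniqueness, and it is non-zero because $\ip{\zeta_0}{\zeta}\ge c$. The set of vectors $\eta$ satisfying
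\[
\nor{(x\otimes1\otimes1)\eta}^2\le\kappa\,\tau(px^*x)\quad\text{for all }x\in M
\]
is closed and convex, and it is invariant under each $U_u$ because $u$ commutes with $p$. It contains $\zeta$ by (1), so it contains $\zeta_0$.

Therefore $\psi(T)=\ip{(T\otimes1\otimes1)\zeta_0}{\zeta_0}$ is a non-zero positive functional on $\B(\HH)$ with $\psi(u^*Tu)=\psi(T)$ for $u\in\GG$ and $\psi(x)\le\kappa\,\tau(px)$ for $x\in M_+$. The first property gives $\psi(xT)=\psi(Tx)$ for $x$ in the span of $\GG$. By the second, both sides are $\nor{\cdot}_2$-continuous in $x$, so $\psi$ is $P$-central. The second also shows that $\psi|_P$ is normal, with support $z\le p$. By Proposition \ref{trace}, $Pz$ is amenable.
\end{proof}

\section{Admissible functionals from weak amenability}

In this section $\G$ is weakly amenable, $A\subset M$ is an amenable von Neumann subalgebra, and $N=A\oo\bar A\subset M\oo M$.

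\subsection{A dominating functional}
Define normal functionals on $M\oo M$ by
\[
\mu_n(X)=\sum_g\vp_n(g)\ip{X(\delta_e\otimes\delta_e)}{\delta_g\otimes\delta_g}.
\]
For $X\in M\oo M$ and $x\in M$ they satisfy
\begin{equation}\label{mu}
\mu_n(X^*)=\overline{\mu_n(X)},\qquad
\mu_n(x\otimes\bar x)=\sum_g\vp_n(g)\abs{x_g}^2\longrightarrow\nor x_2^2 .
\end{equation}

\begin{lem}\label{dom}
For every $n$ there is a normal positive functional $\omega_n$ on $N$ such that $\omega_n(a\otimes1)\le C^2\tau(a)$ for all $a\in A_+$ and
\begin{equation}\label{domeq}
\abs{\mu_n(\tilde uX)}^2\le\omega_n(X^*X)\quad\text{for all }u\in\UU(M),\ X\in N.
\end{equation}
\end{lem}

\begin{proof}
Define $\chi$ on $M\odot M$ by $\chi(x\otimes\bar y)=\tau(xy^*)=\sum_gx_g\overline{y_g}$. For $Y\in M\odot M$ and $u\in\UU(M)$ we have $\chi(\tilde u^*Y)=\chi(Y)$ and $\mu_n(Y)=\chi((\id\otimes m_n)(Y))$. As $A$ is amenable, the restriction of $\chi$ to $A\odot M$ extends to a state $\chi'$ on $\B(\HH\otimes\HH)$; see Proposition \ref{trace} and the lines following it. By Proposition \ref{factor}, we can write $m_n(x)=S^*\alpha(x)T$, where $\alpha$ is a $*$-representation of $M$, $\nor S\le1$, and $\nor T\le C$. Define a positive functional on $B=A\om\bar A$ by
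\[
\omega(X)=\chi'\bigl((1\otimes T^*)\,(\id\otimes\alpha)(X)\,(1\otimes T)\bigr).
\]
For $a\in A_+$ we have $\omega(a\otimes1)\le C^2\chi'(a\otimes1)=C^2\tau(a)$.

Let $X\in A\odot\bar A$ and $u\in\UU(M)$, and put $Z=\tilde u^*(\id\otimes m_n)(\tilde uX)$. The unitary $u$ cancels in the first leg, so $Z\in A\odot M$ and
\[
Z=\bigl(1\otimes\bar u^*S^*\alpha(\bar u)\bigr)\,(\id\otimes\alpha)(X)\,(1\otimes T).
\]
The first factor is a contraction, whence
\[
\abs{\mu_n(\tilde uX)}^2=\abs{\chi(Z)}^2=\abs{\chi'(Z)}^2\le\chi'(Z^*Z)\le\omega(X^*X).
\]
By Kaplansky's density theorem, this inequality between the functionals $\mu_n(\tilde u\,\cdot\,)$ and $\omega$ persists on $B^{**}$. Identify $N$ with a summand $zB^{**}$ as in Proposition \ref{bidual}, and let $\omega_n$ be the restriction of $\omega$ to it. Since $\mu_n(\tilde u\,\cdot\,)$ is normal on $N$, we obtain (\ref{domeq}). Finally, $\omega_n(a\otimes1)=\omega(z(a\otimes1))\le\omega(a\otimes1)$ for $a\in A_+$.
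\end{proof}

\subsection{The overlap inequality}
Two positive vectors with small inner product are nearly separated by a projection.

\begin{lem}\label{PS}
For any $\xi,\eta\in L^2(N)_+$ there is a projection $r\in N$ such that $\nor{r\xi}_2^2+\nor{(1-r)\eta}_2^2\le\tau(\eta\xi)$.
\end{lem}

\begin{proof}
Write $\xi-\eta=d_+-d_-$ for the decomposition into positive and negative parts, and let $r$ be the support of $d_-$. Then
\[
\tau(r\xi^2)=\tau(r\eta\xi)-\tau(d_-\xi),\qquad
\tau((1-r)\eta^2)=\tau((1-r)\eta\xi)-\tau(\eta d_+).
\]
Add these identities and use that $\tau(d_-\xi)\ge0$ and $\tau(\eta d_+)\ge0$.
\end{proof}

We now carry out the argument described in the introduction. To obtain condition (2), we first compress $\omega_n$ by a projection concentrated near the diagonal.

\begin{prop}\label{exist}
Suppose that $A$ is also diffuse. Let $p\in A$ be a non-zero projection and let $\GG\subset\NN_M(A)$ be a group commuting with $p$. Then $(\GG,p)$ has an admissible functional.
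\end{prop}

\begin{proof}
Fix $k\geq 1$ and choose projections $p_1,\dots,p_k\in A$ of equal trace with sum $p$. Then $f=\sum_jp_j\otimes\bar p_j$ is a projection in $N$. Let $\xi=\xi_{k,n}\in L^2(N)_+$ be the square root of the density of $\omega_n(f\,\cdot\,f)$, so that
\[
\tau(X\xi^2)=\omega_n(fXf)\ \text{ for }X\in N,\qquad f\xi=\xi,\qquad\nor\xi_2\le C.
\]
We claim that the functional
\[
\Omega(T)=\Lim_k\Lim_n\,\ip{T\xi_{k,n}}{\xi_{k,n}},\qquad T\in\B(\HH\otimes\HH),
\]
satisfies the three conditions of Definition \ref{def:adm}.

(1) Let $x\in M_+$ and let $a=E_A(x)$ be its trace-preserving conditional expectation. Since $\xi=\xi^*\in L^2(N)$, both $\ip{(x\otimes1)\xi}{\xi}$ and $\ip{(x^o\otimes1)\xi}{\xi}$ are equal to
\[
\tau((a\otimes1)\xi^2)=\omega_n\Bigl(\sum_jp_jap_j\otimes\bar p_j\Bigr)
\le\omega_n\Bigl(\sum_jp_jap_j\otimes1\Bigr)\le C^2\tau(pa)=C^2\tau(px).
\]

(2) Let $Q_g$ be the projection of $\HH$ onto $\mathbb C\delta_g$. As $Q_gp_jQ_g=\tau(p_j)Q_g$, we have
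\[
\nor{(Q_g\otimes1)f}^2=\Bigl\lVert Q_g\otimes\sum_j\tau(p_j)\bar p_j\Bigr\rVert\le\frac1k .
\]
Hence $\nor{(Q_g\otimes1)\xi}_2^2\le C^2/k$, and $\Omega(Q_g\otimes1)=0$ for all $g\in\G$. Condition (2) follows by the Cauchy--Schwarz inequality and norm density.

(3) For $v\in\GG$, the projection $f'=\tilde v^*f\tilde v$ belongs to $N$. If $X\in N$, then $f\tilde vXf=\tilde v(f'Xf)$, so (\ref{domeq}) gives
\begin{equation}\label{cut}
\abs{\mu_n(f\tilde vXf)}\le\omega_n(fX^*f'Xf)^{1/2}\le\nor{X\xi}_2 .
\end{equation}
Fix $u\in\GG$, put $\eta=\tilde u^*\xi\tilde u\in L^2(N)_+$, and take $r$ from Lemma \ref{PS}. With $Y=\tilde u(1-r)\tilde u^*\in N$ we have
\[
f\tilde uf=f\tilde urf+(f\tilde u^*Yf)^*,\qquad\nor{Y\xi}_2=\nor{(1-r)\eta}_2 .
\]
Apply (\ref{cut}) with $(v,X)=(u,r)$ and with $(v,X)=(u^*,Y)$. Since $\mu_n$ is hermitian, we obtain
\begin{equation}\label{overlap}
\abs{\mu_n(f\tilde uf)}^2\le\bigl(\nor{r\xi}_2+\nor{(1-r)\eta}_2\bigr)^2
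\le2\tau(\eta\xi)=2\ip{(\sigma_u\otimes\sigma_{\bar u})\xi}{\xi}.
\end{equation}
On the other hand, $f\tilde uf=\sum_{i,j}p_iup_j\otimes\overline{p_iup_j}$. So by (\ref{mu}), for each fixed $k$,
\[
\lim_n\mu_n(f\tilde uf)=\sum_{i,j}\nor{p_iup_j}_2^2=\nor{pup}_2^2=\tau(p).
\]
Together with (\ref{overlap}), this shows that $\Omega(\sigma_u\otimes\sigma_{\bar u})\ge\tau(p)^2/2$.
\end{proof}

\section{The proofs of Theorems \ref{strong} and \ref{solid}}

\begin{proof}[Proof of Theorem \ref{strong}]
As noted after Definition \ref{def:QH}, we have $\G\in\QH$ under either hypothesis. Let $A\subset M$ be diffuse and amenable, and put $\GG=\NN_M(A)$ and $P=\GG''$. Let $p$ be a non-zero central projection of $P$. It commutes with $A$, since $A\subset P$. The algebra $Ap\oplus A(1-p)$ is diffuse and amenable, because each summand is isomorphic to a direct summand of $A$. It contains $p$ and is normalized by $\GG$. Proposition \ref{exist}, applied to this algebra, gives an admissible functional for $(\GG,p)$. By Proposition \ref{criterion}, $P$ is amenable.
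\end{proof}

\begin{proof}[Proof of Theorem \ref{solid}]
In Proposition \ref{criterion}, weak amenability was used only to form the approximants (\ref{Zn}). When $\G$ is exact, the maps of Proposition \ref{locref} serve the same purpose, with $E$ an operator system containing the $x_i$ and $y_i$. Thus Proposition \ref{criterion} also holds for exact $\G\in\QH$.

Let $A\subset M$ be diffuse, let $\GG=\UU(A'\cap M)$, and let $p$ be a non-zero central projection of $A'\cap M$. Choose a unitary $w\in A$ with $\tau(w^n)=0$ for $n\ge1$, and put $\xi_n=w^np\otimes1\in L^2(M\oo M)$. The vectors $w^np$ tend weakly to $0$ in $\HH$, and $\tilde u\xi_n\tilde u^*=\xi_n$ for $u\in\GG$. Moreover, $\ip{(x\otimes1)\xi_n}{\xi_n}=\ip{(x^o\otimes1)\xi_n}{\xi_n}=\tau(px)$ for $x\in M$. So $\Omega=\Lim_n\ip{\,\cdot\,\xi_n}{\xi_n}$ is admissible for $(\GG,p)$, and $A'\cap M$ is amenable.
\end{proof}

\appendix

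\section{Amenable Traces, Completely Bounded Maps, and Biduals}

We state here the standard results used above. A von Neumann algebra is called amenable if it is injective.

\begin{prop}[Connes, Kirchberg; Theorem 6.2.7 in \cite{BO}]\label{trace}
Let $P\subset\B(\HH)$ be a von Neumann algebra and let $t$ be a normal tracial state on $P$ with support $z$. The following are equivalent:
\begin{enumerate}
\item $Pz$ is amenable;
\item $t$ extends to a state $\psi$ on $\B(\HH)$ which is $P$-central, i.e., $\psi(xT)=\psi(Tx)$ for all $x\in P$ and $T\in\B(\HH)$;
\item the functional $a\otimes b^{\rm op}\mapsto t(ab)$ on $P\odot P^{\rm op}$ extends to a state on $P\om P^{\rm op}$.
\end{enumerate}
\end{prop}

\noindent Let $A\subset M$ be amenable. The map $\bar y\mapsto E_A(y^*)^{\rm op}$ from $M$ to $A^{\rm op}$ is unital and completely positive. So, by (3), $a\otimes\bar y\mapsto\tau(aE_A(y^*))=\tau(ay^*)$ defines a state on $A\om M$. By the Hahn--Banach theorem it extends to a state on $\B(\HH\otimes\HH)$, as required in Lemma \ref{dom}.

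\begin{prop}[Haagerup, Paulsen, Wittstock; Theorem B.7 in \cite{BO}]\label{factor}
Let $m$ be a completely bounded map from a ${\rm C}^*$-algebra into $\B(\HH)$. There are a $*$-representation $\alpha$ on a Hilbert space $\mathcal K$ and operators $S,T:\HH\to\mathcal K$ such that $m=S^*\alpha(\,\cdot\,)T$, $\nor S\le1$, and $\nor T\le\nor m_{\rm cb}$.
\end{prop}

\begin{prop}[Section III.2 in \cite{Tak}]\label{bidual}
Let $B$ be a weakly dense ${\rm C}^*$-subalgebra of a von Neumann algebra $N$. There is a central projection $z\in B^{**}$ such that $X\mapsto zX$, for $X\in B$, extends to an isomorphism $N\cong zB^{**}$. If $\nu\in N_*$, then the normal extension of $\nu|_B$ to $B^{**}$ agrees with $\nu$ on this copy of $N$.
\end{prop}

The last result is needed only for Theorem \ref{solid}. It is the local reflexivity of exact ${\rm C}^*$-algebras, followed by a passage to convex combinations.

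\begin{prop}[Kirchberg; Chapter 9 in \cite{BO}]\label{locref}
If $\G$ is exact and $E\subset L\G$ is a finite-dimensional operator system, there is a net of contractive, completely positive maps $E\to C^*_\lambda(\G)$ converging to the inclusion of $E$ pointwise in $\nor{\cdot}_2$.
\end{prop}

\end{document}
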